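\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A characterization of the sets of measurements\\ that detect Bell nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of measurements are enough to decide whether a bipartite quantum state is Bell local. Let $\cM$ be a closed set of $r$-outcome measurements on $\CC^d$, where $d\ge2$. Unless $\cM$ simulates every measurement by classical processing, some state on $\CC^d\otimes\CC^D$ violates a Bell inequality although it has a local model for all of $\cM$ on the first system and for all measurements on the second. It follows that, for each $k=3,\dots,d^2$, measurements with $k$ outcomes reveal nonlocal states that measurements with fewer outcomes miss. The general bound of $d^2$ outcomes is therefore optimal in every dimension, which proves a sharp form of a conjecture of Nguyen and G\"uhne. The method is to apply the order-theoretic compression of Araiza and Russell to the cone of local operators.
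\end{abstract}

\section{Introduction}

Werner showed in \cite{Werner} that an entangled state can have a local hidden variable model for all projective measurements, and Barrett later found such states for general measurements \cite{Barrett}. Locality of a state is thus defined relative to a set of measurements, and one wants to know how large that set must be. On $\CC^d$ it is enough to use the extremal rank-one measurements, which have at most $d^2$ outcomes, because they simulate all the others \cite{DLP}. A much smaller set could conceivably do as well, since it need not reproduce every correlation of a nonlocal state. It need only produce one that is nonlocal. For projective measurements this question is recorded in \cite{Bavaresco}. Nguyen and G\"uhne \cite{NG} considered the hierarchy of measurements with $2,3,\dots,d^2$ outcomes and separated its first two levels for steering. They conjectured that two outcomes are also insufficient for Bell nonlocality, and asked whether three outcomes can succeed where two fail.

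We solve the problem for an arbitrary closed set $\cM$ of $r$-outcome measurements on $\CC^d$. Call a state on $\CC^d\otimes\CC^D$ \emph{$\cM$-local} if it is local when the first party is restricted to $\cM$ and the second is unrestricted. We prove that all $\cM$-local states are local, for every $D$, if and only if $\cM$ simulates every measurement (Theorem \ref{thm:characterization}). In fact, no neighbourhood of any extremal rank-one measurement can be dispensed with (Theorem \ref{thm:main}). Consequently the hierarchy of outcomes is strict at every level up to $d^2$, in every dimension including $d=2$ (Corollary \ref{cor:outcomes}). The starting point is a construction of Araiza and Russell \cite{AR}. They describe the compression of an operator system by a projection $p$ through the condition that, for each $\epsilon>0$, the element $x+\epsilon p+t(I-p)$ is positive for some $t>0$. This condition refers only to a cone, so it can be imposed on the cone of $\cM$-local operators. For a suitable $p$ we give a criterion for membership in the compressed cone that involves only scalar inequalities (Theorem \ref{thm:compression}). We then find an operator that satisfies the criterion and violates a Bell inequality whose value on $I-p$ is zero.

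Several earlier results compare correlations rather than states. In answer to a question of Gisin \cite{Gisin}, V\'ertesi and Bene \cite{VB} found a Bell inequality that a maximally entangled pair of qubits violates more strongly with a non-projective measurement; see \cite{Zhu} for an analytic separation over all two-qubit states. Kleinmann and Cabello \cite{KC} found quantum correlations that measurements with a bounded number of outcomes cannot produce. Such results do not provide a local model for the restricted measurements. For Werner states, general measurements do not even improve the steering threshold \cite{ZC,Renner,ZhangChen}. Besides \cite{AR}, our proof draws on three known ideas. Absorbing unwanted events in an extra level of one system comes from detection-loophole and erasure models \cite{GG,HQBB}. Our Bell inequality extends the one of Yu and Oh \cite{YO}, which is based on Hardy's argument \cite{Hardy}. The relation between the zeros of a state and its local content, which lies behind Proposition \ref{prop:tau}, is studied in \cite{RLKAA}.

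Section \ref{sec:prelim} fixes notation. Section \ref{sec:compression} treats compressions of the local cone, and Section \ref{sec:zeros} constructs the operators to which they will be applied. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:applications} contains the applications to the number of outcomes.

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are finite dimensional, and inner products are linear in the second variable. A \emph{state} is a positive operator of trace one. For states $Y,Y'$ put $\Delta(Y,Y')=\frac12\|Y-Y'\|_1$, so that
\[
|\Tr X(Y-Y')|\le\|X\|\,\Delta(Y,Y')\qquad(X\ge0).
\]
For unit vectors we write $\Delta(a,a')=\Delta(aa^*,a'a'^*)=(1-|\ip{a}{a'}|^2)^{1/2}$.

A \emph{measurement} is a finite tuple $M=(M_x)$ of positive operators, its \emph{effects}, with sum $I$. We write $\cP(d,r)$ for the compact set of $r$-outcome measurements on $\CC^d$, zero effects being allowed. Throughout, $d\ge2$, Alice holds $\CC^d$ and Bob holds $\CC^D$. For an operator $\omega$ on $\CC^d\otimes\CC^D$ and $v\in\CC^D$, Alice's conditional operator $\omega[v]$ is defined by
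\[
\ip{a}{\omega[v]a}=\ip{a\otimes v}{\omega(a\otimes v)}.
\]

\begin{defn}
Let $\cM$ be a nonempty set of measurements on $\CC^d$. A positive operator $\omega$ on $\CC^d\otimes\CC^D$ is \emph{$\cM$-local} if, for any finitely many $M\in\cM$ and any finitely many measurements $N$ on $\CC^D$, there is a finite decomposition
\[
\Tr\omega(M_x\otimes N_b)=\sum_\lambda\mu_\lambda\,P(x|M,\lambda)\,P(b|N,\lambda)
\]
with $\mu_\lambda\ge0$ and probability distributions $P(\cdot|M,\lambda)$ and $P(\cdot|N,\lambda)$. It is \emph{local} if this holds when $\cM$ is the set of all measurements.
\end{defn}

\begin{defn}
Following \cite{Guerini}, we say that $\cM$ \emph{simulates} a measurement $E$ if
\[
E_y=\sum_i\pi_i\sum_xP(y|x,i)M^i_x
\]
for finitely many $M^i\in\cM$ and probability distributions $\pi$ and $P(\cdot|x,i)$. A measurement is \emph{rank-one} if all its effects have rank one, and \emph{extremal rank-one} if they are also linearly independent. We call $M$ \emph{subordinate} to a rank-one measurement $E$ if every effect of $M$ is a multiple of an effect of $E$.
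\end{defn}

The next lemma is standard; compare \cite{DLP}.

\begin{lem}\label{lem:extremal}
The extremal rank-one measurements simulate every measurement. If $M$ is subordinate to an extremal rank-one measurement $E$, then $E$ is obtained from $M$ by merging outcomes.
\end{lem}

\begin{proof}
By the spectral theorem, any measurement is obtained by merging outcomes of a measurement $(s_yB_y)_y$ with rank-one projections $B_y$. The set $\{s\ge0:\sum_ys_yB_y=I\}$ is a polytope, and at each vertex the $B_y$ with $s_y>0$ are linearly independent. This proves the first claim. For the second, merging proportional effects of $M$ gives $\sum_ys_yE_y=I=\sum_yE_y$, so every $s_y$ equals $1$.
\end{proof}

Fix $\cM\subseteq\cP(d,r)$. A \emph{response} is a function $G:\cM\to\RR_+^r$ such that $|G|:=\sum_xG(M)_x$ does not depend on $M$, and such that $G(M)_x\le C\Tr M_x$ for some constant $C$ and all $M,x$. Each positive operator $X$ on $\CC^d$ gives a response $\widehat X(M)_x=\Tr XM_x$.

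\begin{lem}\label{lem:model}
Let $\omega\ge0$, and let finitely many responses $G_\lambda$ and numbers $\mu_\lambda\ge0$ be given. Suppose that for each rank-one measurement $(v_bv_b^*)_b$ on $\CC^D$ there are $\mu_{\lambda,b}\ge0$ with
\[
\widehat{\omega[v_b]}=\sum_\lambda\mu_{\lambda,b}G_\lambda,\qquad\sum_b\mu_{\lambda,b}=\mu_\lambda.
\]
Then $\omega$ is $\cM$-local.
\end{lem}

\begin{proof}
Give $\lambda$ the weight $\mu_\lambda|G_\lambda|$, and discard it if this is zero. Put $P(x|M,\lambda)=G_\lambda(M)_x/|G_\lambda|$ and $P(b|N,\lambda)=\mu_{\lambda,b}/\mu_\lambda$. Bob's other measurements are obtained from rank-one measurements by merging outcomes.
\end{proof}

We also need the supply--demand form of Hall's theorem.

\begin{thm}[\cite{Gale}]\label{thm:hall}
Let $s\in\RR_+^m$ and $g\in\RR_+^r$ have the same sum, and let a set of allowed pairs $(j,x)$ be given. There is a nonnegative matrix supported on the allowed pairs, with row sums $s$ and column sums $g$, if and only if for every $J\subseteq\{1,\dots,m\}$,
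\[
\sum_{j\in J}s_j\le\sum\{g_x:(j,x)\text{ is allowed for some }j\in J\}.
\]
\end{thm}

\section{Compressions of the local cone}\label{sec:compression}

For a projection $p$ and a hermitian $\omega$, Araiza and Russell show that $p\omega p\ge0$ exactly when, for every $\epsilon>0$, some $t>0$ makes $\omega+\epsilon p+t(I-p)$ positive \cite[Lemma 4.5]{AR}. They take the latter condition as the definition of an abstract compression. We use their definition with the positive cone replaced by the local cone.

\begin{defn}
Let $p$ be a projection on $\CC^d\otimes\CC^D$. We denote by $C_\cM(p)$ the set of hermitian $\omega$ such that for every $\epsilon>0$ there is $t>0$ for which $\omega+\epsilon p+t(I-p)$ is positive and $\cM$-local.
\end{defn}

A Bell inequality whose value on $I-p$ is zero cannot see the parameter $t$. This lets us return from the compressed cone to states.

\begin{prop}\label{prop:return}
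Let $\omega\in C_\cM(p)$ be positive, and let $\cB$ be hermitian with $\Tr\cB(I-p)=0$ and $\Tr\cB\omega<0$. Then there is an invertible $\cM$-local state $\rho$ with $\Tr\cB\rho<0$.
\end{prop}

\begin{proof}
Choose $\epsilon>0$ with $\Tr\cB(\omega+\epsilon p)<0$, take the corresponding $t$, and normalize $\omega+\epsilon p+t(I-p)$.
\end{proof}

For the rest of this section we fix $\cM\subseteq\cP(d,r)$, a compact set $S$ of states on $\CC^d$, a number $0<c\le\frac14$, and unit vectors $a_1,\dots,a_m\in\CC^d$ with $m\ge3$. We write $A_j=a_ja_j^*$ and $\Pi_j=I-A_j$, and assume the following.
\begin{enumerate}
\item[(H1)] $0<\Delta(a_i,a_j)^2\le\frac1{4d}$ whenever $i\ne j$.
\item[(H2)] Every $A_j$ belongs to $S$. Every $M\in\cM$ has an outcome $x_0=x_0(M)$ with $\Tr M_{x_0}\ge c$ and $M_{x_0}/\Tr M_{x_0}\in S$.
\end{enumerate}
For positive operators $X$ on $\CC^d$ define
\begin{equation}\label{eq:Lh}
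L(X)=\sum_{j=1}^m\Tr\Pi_jX-\Tr X,\qquad h(X)=\min_{Y\in S}\Tr XY.
\end{equation}
The function $h$ is continuous, monotone and positively homogeneous. Note that $L(I)=m(d-1)-d\ge1$. Given orthonormal vectors $f_1,\dots,f_m\in\CC^D$, we compress by the projection
\begin{equation}\label{eq:p}
p=I-\sum_{j=1}^m\Pi_j\otimes f_jf_j^*.
\end{equation}

The idea is that a large multiple of $I-p$ supplies any responses that avoid the effects near one of the $A_j$. Only one further response, called $F$ below, will need to be accounted for.

Let $\delta>0$ be smaller than $\frac1{4d}$ and than $\frac12\min_{i\ne j}\Delta(a_i,a_j)$. An outcome $x$ of $M$ has \emph{type $j$} if $M_x\ne0$ and $\Delta(M_x/\Tr M_x,A_j)<\delta$. An outcome has at most one type. A response \emph{avoids $j$} if it vanishes at all outcomes of type $j$, for all $M\in\cM$.

Let $\theta_j(M)$ be the sum of $\Tr M_x$ over the outcomes of type $j$. Evaluating $\sum_xM_x=I$ at $a_j$ and at $a_1$ gives
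\begin{equation}\label{eq:theta}
\theta_j(M)\le\frac1{1-\delta},\qquad\sum_j\theta_j(M)\le\Big(1-\frac1{4d}-\delta\Big)^{-1}\le\frac43.
\end{equation}
So $\theta_j(M)\ge\frac34$ for at most one $j$. If there is such a $j$, put $F(M)_x=\Tr M_x/\theta_j(M)$ at the outcomes of type $j$ and $F(M)_x=0$ elsewhere. If there is none, let $F(M)$ be the point mass at $x_0(M)$. Then $F$ is a response with $|F|=1$.

\begin{lem}\label{lem:split}
Let $X$ be positive definite and let $u\ge0$ satisfy $-L(X)<u<c\,h(X)$. For all sufficiently small $\delta$,
\[
\widehat X=uF+G_1+\dots+G_m,
\]
where $G_j$ is a response that avoids $j$.
\end{lem}

\begin{proof}
Put $G=\widehat X-uF$. We have $\Tr XM_{x_0}\ge c\,h(X)>u$. At an outcome of type $j$ we have
\[
\Tr XM_x\ge(h(X)-\delta\|X\|)\Tr M_x\ge\tfrac43u\Tr M_x
\]
for small $\delta$, because $u<h(X)/4$. Hence $G$ is a response, and $|G|=\Tr X-u$.

Let $n_j\le|G|$ be the supremum over $M$ of the mass that $G(M)$ gives to the outcomes of type $j$. The mass that $\widehat X(M)$ gives to them is at most $\theta_j(M)(\Tr XA_j+\delta\|X\|)$. If $\theta_j(M)\ge\frac34$, passing to $G$ subtracts exactly $u$ from this mass. If $\theta_j(M)<\frac34$, we use instead that $\frac34\Tr XA_j\le\Tr XA_j-u$. By \eqref{eq:theta}, both cases give
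\[
n_j\le\Tr XA_j-u+O(\delta),
\]
with a constant depending only on $X$. Since $L(X)+u>0$, for small $\delta$ we obtain
\[
\sum_j(|G|-n_j)\ge L(X)+\Tr X-O(\delta)\ge|G|.
\]
Choose $s_j\in[0,|G|-n_j]$ with $\sum_js_j=|G|$.

For each $M$ apply Theorem \ref{thm:hall} to $s$ and $G(M)$, allowing $(j,x)$ unless $x$ has type $j$. The condition holds for $J=\{j\}$ by the choice of $s_j$. It holds for $|J|\ge2$ because every outcome is then allowed for some $j\in J$. Let $G_j(M)$ be the $j$th row of the resulting matrix. Then $0\le G_j\le G$, the sum $|G_j|=s_j$ does not depend on $M$, and $G_j$ avoids $j$.
\end{proof}

The total weight given to each of these responses will depend on Bob's measurement. The next lemma allows us to correct this separately inside each summand of $I-p$. For a finite set $\cF$ of responses, let $\cF_j$ consist of those that avoid $j$, and put $\pi(g)=\sum_{G\in\cF}g(G)\,G$ for $g\in\RR^\cF$.

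\begin{lem}\label{lem:exchange}
Any finite set of responses, each of which avoids some index, is contained in a finite set $\cF$ of responses with the following property. There are linear maps $\Lambda_1,\dots,\Lambda_m$ on $\RR^\cF$, with sum the identity, such that $\Lambda_j$ preserves $\ker\pi$ and $\Lambda_jg$ is supported on $\cF_j$ for every $g$.
\end{lem}

\begin{proof}
Take a unit vector $z\perp a_1$. Since $\sum_x(\ip{z}{M_xz}-\frac1{2d}\Tr M_x)=\frac12$, each $M$ has an outcome $x_1=x_1(M)$ with
\[
\ip{z}{M_{x_1}z}\ge\frac1{2r}+\frac1{2d}\Tr M_{x_1}.
\]
In particular $\Tr M_{x_1}\ge\frac1{2r}$. This outcome has no type, because $\ip{z}{A_jz}+\delta<\frac1{2d}$ for all $j$.

Let $R_j$ be the linear operation on functions $\cM\to\RR^r$ that moves all mass from the outcomes of type $j$ to $x_1(M)$. The $R_j$ are commuting idempotents and take responses to responses. A response is fixed by $R_j$ exactly when it avoids $j$. Let $\cF$ consist of the given responses and their images under products of the $R_j$. This is a finite set, and each of its elements is fixed by some $R_j$.

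Each $R_j$ maps $\cF$ to itself, and so induces a linear map $\widetilde R_j$ on $\RR^\cF$ by acting on the standard basis. These maps commute and satisfy $\pi\widetilde R_j=R_j\pi$. Every basis vector is fixed by one of them, so $\prod_j(1-\widetilde R_j)=0$. The maps $\Lambda_j=\widetilde R_j\prod_{i<j}(1-\widetilde R_i)$ therefore have the required properties.
\end{proof}

\begin{thm}\label{thm:compression}
Assume \textup{(H1)} and \textup{(H2)}, and let $p$ be given by \eqref{eq:p}. Let $\omega\ge0$ and $w\ge0$. Suppose that for every rank-one measurement $(v_bv_b^*)_b$ on $\CC^D$ there are numbers $w_b\ge0$ such that
\begin{equation}\label{eq:criterion}
\sum_bw_b=w,\qquad-L(\omega[v_b])\le w_b\le c\,h(\omega[v_b]).
\end{equation}
Then $\omega\in C_\cM(p)$.
\end{thm}

\begin{proof}
Fix $\epsilon>0$ and put $\omega'=\omega+\epsilon I$. The set $\Gamma$ of pairs $(X,u)$ satisfying the hypotheses of Lemma \ref{lem:split} is relatively open in the half-space $u\ge0$. Since $L(I)>0$ and $h(X+\epsilon I)=h(X)+\epsilon$, it contains the compact set
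\[
\{(X+\epsilon I,u):0\le X\le\|\omega\|I,\ u\ge0,\ -L(X)\le u\le c\,h(X)\}.
\]
Cover this set by finitely many boxes contained in $\Gamma$, and let $(X_i,u_i)$ be their vertices. Choose one $\delta$ for which Lemma \ref{lem:split} applies to all the vertices, and write $\widehat{X_i}=u_iF+\sum_jG_{ij}$. Apply Lemma \ref{lem:exchange} to the responses $G_{ij}$.

Let $N=(v_bv_b^*)_b$ be a rank-one measurement. By \eqref{eq:criterion}, the pair $\|v_b\|^{-2}(\omega'[v_b],w_b)$ is a convex combination of the $(X_i,u_i)$. Hence
\[
\widehat{\omega'[v_b]}=w_bF+\pi(g_b),\qquad g_b\in\RR_+^\cF,\quad\|g_b\|_1\le m\|v_b\|^2.
\]
The vector $g^N=\sum_bg_b$ satisfies $\|g^N\|_1\le mD$. Its image $\pi(g^N)$ is independent of $N$, because $\sum_b\omega'[v_b]$ is the partial trace of $\omega'$ and $\sum_bw_b=w$.

Fix one of these vectors, call it $g^0$, and put $z_j^N=\Lambda_j(g^0-g^N)$. Then $z_j^N$ is supported on $\cF_j$ and $\pi(z_j^N)=0$. Its entries are bounded in absolute value by a constant $C$ independent of $N$ and $j$.

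By compactness, $\Tr Y\Pi_j$ has a positive lower bound on the states $Y$ with $\Delta(Y,A_j)\ge\delta$. Thus every response that avoids $j$ is dominated by a multiple of $\widehat{\Pi_j}$. Choose $t>0$ so large that
\[
K_j=t\,\widehat{\Pi_j}-C\sum_{G\in\cF_j}G
\]
is a response for each $j$. Put $\omega''=\omega'+t(I-p)$ and $\beta_{jb}=|\ip{f_j}{v_b}|^2$, so that $\sum_b\beta_{jb}=1$. Then
\[
\widehat{\omega''[v_b]}=w_bF+\sum_j\beta_{jb}K_j+\pi\Big(g_b+\sum_j\beta_{jb}\big(C\mathbf 1_{\cF_j}+z_j^N\big)\Big).
\]
All coefficients of $F$, of the $K_j$ and of the members of $\cF$ are nonnegative. Their sums over $b$ are respectively $w$, $1$ and the entries of $g^0+C\sum_j\mathbf 1_{\cF_j}$. None of these depends on $N$. By Lemma \ref{lem:model}, the operator $\omega''=\omega+\epsilon p+(t+\epsilon)(I-p)$ is $\cM$-local.
\end{proof}

\section{Operators with prescribed zeros}\label{sec:zeros}

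We now construct two operators. In any local model, the zeros of the first will ensure that a hidden variable which produces all the outcomes $A_j$ cannot produce any outcome of a given rank-one measurement. The second will force such hidden variables to occur.

Fix pairwise non-parallel unit vectors $\xi_1,\dots,\xi_k\in\CC^d$ with $k\ge2$, and a number $\gamma$ such that
\begin{equation}\label{eq:gamma}
0<3\gamma<\min_{y\ne y'}\Delta(\xi_y,\xi_{y'}).
\end{equation}
Let $W=\Sym^k(\CC^d)$, $n=\dim W$ and $m_0=n^2-1$. For $a\in\CC^d$ put $V(a)=a^{\otimes k}(a^{\otimes k})^*$. The formula $\Phi(a)=\Tr HV(a)$ identifies hermitian operators $H$ on $W$ with real-valued polynomials $\Phi$ of bidegree $(k,k)$ in $(a,\bar a)$.

\begin{lem}\label{lem:quadrature}
There are a hermitian $H$ and a positive definite $T$ on $W$, and pairwise non-parallel unit vectors $a_1,\dots,a_{m_0}$ with $\Delta(a_j,\xi_1)<\gamma$, such that:
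\begin{enumerate}
\item $\Tr HT=1$, and $\Tr HV(a_j)=0$ for all $j$;
\item $\Tr HV(a)<0$ for each unit vector $a$ with $\Delta(a,\xi_y)\ge\gamma$ for all $y$;
\item for each $y$, the operator $T$ is a nonnegative combination of $V(\xi_y),V(a_1),\dots,V(a_{m_0})$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial
\[
\tfrac12\gamma^{2k}\|a\|^{2k}-\prod_{y=1}^k\big(\|a\|^2-|\ip{\xi_y}{a}|^2\big)
\]
is positive at each $\xi_y$ and negative on the compact set described in (2). Both properties persist under small perturbations.

Among complex polynomials of bidegree $(k,k)$, the reducible ones together with $0$ form an algebraic set. Indeed, factors are bihomogeneous, and the image of a product of projective spaces under multiplication is Zariski closed. This set is proper: in coordinates $\alpha_i$, the polynomial
\[
\alpha_1^k(\bar\alpha_1^k+\bar\alpha_2^k)+\alpha_2^k\bar\alpha_1^{k-1}\bar\alpha_2
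\]
is primitive in $\alpha_2$, and is irreducible by Eisenstein's criterion at a linear factor of $\bar\alpha_1^k+\bar\alpha_2^k$. The real-valued polynomials span the complex ones, so the irreducible polynomials are dense among them. We may therefore fix an irreducible $\Phi(a)=\Tr HV(a)$ that satisfies (2) and has $\Phi(\xi_y)>0$ for all $y$.

Let $Z$ be the set of unit vectors $a$ with $\Phi(a)=0$ and $\Delta(a,\xi_1)<\gamma$. We claim that a real-valued polynomial $\Psi$ of bidegree $(k,k)$ that vanishes on $Z$ is a scalar multiple of $\Phi$. This is a local form of the sign-change criterion \cite[Section 4.5]{BCR}, and we recall the argument.

Take a unit vector $z\perp\xi_1$. Write points of $\CC^d=\RR^{2d}$ as $x+sz$, with $s\in\RR$ and $x$ in the real hyperplane orthogonal to $z$. For $s_1=\gamma/\sqrt{1-\gamma^2}$ we have $\Phi(\xi_1)>0>\Phi(\xi_1+s_1z)$. So for every $x$ near $\xi_1$ there is $s\in(0,s_1)$ with $\Phi(x+sz)=0$. The normalization of $x+sz$ is within $2\gamma$ of $\xi_1$, and hence lies in $Z$ by \eqref{eq:gamma} and (2). If $\Phi$ did not divide $\Psi$, Gauss's lemma would give a polynomial identity
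\[
Q_1\Phi+Q_2\Psi=Q_3(x),\qquad Q_3\ne0.
\]
Then $Q_3$ would vanish on an open set, which is impossible. Comparing degrees proves the claim.

By the claim, the operators $V(a)$ with $a\in Z$ span the real hyperplane $H^\perp$ of hermitian operators. Choose a basis $V(a_1),\dots,V(a_{m_0})$ among them. Each difference $V(\xi_1)/\Phi(\xi_1)-V(\xi_y)/\Phi(\xi_y)$ lies in $H^\perp$. So for large $C$ the operator
\[
T=\frac{V(\xi_1)}{\Phi(\xi_1)}+C\sum_{j=1}^{m_0}V(a_j)
\]
satisfies (1) and (3). It is invertible, because its summands are positive and span all hermitian operators.
\end{proof}

From now on $h$ is defined by \eqref{eq:Lh} with
\begin{equation}\label{eq:S}
S=\{Y\text{ a state}:\Delta(Y,\xi_y\xi_y^*)\ge\gamma\text{ for all }y\}\cup\{A_1,\dots,A_{m_0}\}.
\end{equation}

\begin{prop}\label{prop:tau}
There are a positive operator $\tau$ on $\CC^d\otimes W$ and a number $w_0>0$ with the following properties.
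\begin{enumerate}
\item For each $y$ there is a measurement $(N^y_0,\dots,N^y_{m_0})$ on $W$ with $\Tr\tau(\xi_y\xi_y^*\otimes N_0^y)=0$ and $\Tr\tau(A_j\otimes N_j^y)=0$ for $1\le j\le m_0$.
\item If $\sum_bv_bv_b^*=I_W$, then $\sum_bh(\tau[v_b])\ge w_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be the projection of $\CC^d\otimes W$ onto $\Sym^{k+1}(\CC^d)$, and put
\[
\tau=(I\otimes T^{1/2})(I-Q)(I\otimes T^{1/2}),\qquad v(a)=T^{-1/2}a^{\otimes k}.
\]
Let $a$ be a unit vector. A symmetric tensor of the form $a\otimes\zeta$ is annihilated by $I-aa^*$ in every factor, so it is a multiple of $a^{\otimes(k+1)}$. Hence
\begin{equation}\label{eq:zeros}
\ip{a}{\tau[v]a}=0\quad\Longleftrightarrow\quad v\in\CC\,v(a).
\end{equation}
Conjugating Lemma \ref{lem:quadrature}(3) by $T^{-1/2}$ writes $I_W$ as a nonnegative combination of $v(\xi_y)v(\xi_y)^*$ and the $v(a_j)v(a_j)^*$. This gives (1).

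For (2), put $H'=T^{1/2}HT^{1/2}$, so that $\Tr H'=1$. Suppose that $v\ne0$ and $h(\tau[v])=0$. Some $Y\in S$ then has its range in $\ker\tau[v]$. By \eqref{eq:zeros}, $Y=aa^*$ for a unit vector $a$ with $v\in\CC\,v(a)$. Parts (1) and (2) of Lemma \ref{lem:quadrature} now give $\ip{v}{H'v}\le0$. Thus $h(\tau[v])$ is bounded away from zero on the compact set of unit vectors with $\ip{v}{H'v}\ge\frac1{2n}$. It follows that for some $C>0$,
\[
\ip{v}{H'v}\le\frac{\|v\|^2}{2n}+C\,h(\tau[v])\qquad(v\in W).
\]
Summing over the $v_b$ gives $1\le\frac12+C\sum_bh(\tau[v_b])$, so we may take $w_0=1/(2C)$.
\end{proof}

\begin{prop}\label{prop:forcing}
Let $a_1,\dots,a_m$ be any unit vectors satisfying \textup{(H1)}, and suppose that $\sum_j\Pi_j$ has an eigenvalue smaller than $1$. Let $e_1,e_2$ be the standard basis of $\CC^2$. For all $c,w>0$ there is a positive operator $\tau'$ on $\CC^d\otimes\CC^2$ such that:
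\begin{enumerate}
\item $\Tr\tau'(A_j\otimes e_je_j^*)=0$ for $j=1,2$;
\item $\min_{\|v\|=1}L(\tau'[v])=-w/2$;
\item $-L(\tau'[v])\le c\,\lambda_{\min}(\tau'[v])$ for all $v\in\CC^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\phi$ with $L(\phi\phi^*)<0$. Since $a_1$ and $a_2$ are not parallel, we can write $\phi=u_1+u_2$ with $u_j\perp a_j$. Put $\psi=u_1\otimes e_1+u_2\otimes e_2$ and, for $s>0$,
\[
\tau_s=\psi\psi^*+s\,(\Pi_1\otimes e_1e_1^*+\Pi_2\otimes e_2e_2^*).
\]
This operator satisfies (1), and
\[
\tau_s[v]=(\bar v_1u_1+\bar v_2u_2)(\bar v_1u_1+\bar v_2u_2)^*+s\,(|v_1|^2\Pi_1+|v_2|^2\Pi_2).
\]
If $X\ge0$ is supported on the range of $\Pi_1$, then $L(X)\ge\Tr\Pi_2X$, and the same holds with the indices exchanged. By (H1), $\Tr\Pi_1\Pi_2=d-2+|\ip{a_1}{a_2}|^2>0$. Hence $L(\Pi_j)>0$ and $L(\tau_s[e_j])>0$ for $j=1,2$.

The function $\lambda(s)=\min_{\|v\|=1}L(\tau_s[v])$ is continuous. It is negative at some small $s_0>0$, as one sees by taking $v$ parallel to $e_1+e_2$, and it is positive at some $s_1>s_0$. Consider the compact set of pairs $(s,v)$ with $s_0\le s\le s_1$, $\|v\|=1$ and $L(\tau_s[v])\le0$. On this set both coordinates of $v$ are nonzero, so $\tau_s[v]$ is invertible. Its least eigenvalue is therefore at least some $h_0>0$ throughout the set.

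Choose $s\in[s_0,s_1]$ with $-ch_0\le\lambda(s)<0$. Then $\tau_s$ satisfies (3). A positive multiple of $\tau_s$ satisfies all three conditions.
\end{proof}

\section{Measurements that detect nonlocality}\label{sec:main}

We now combine the two preceding sections.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $E=(E_1,\dots,E_k)$ be a rank-one measurement on $\CC^d$ with pairwise non-proportional effects. Let $\cM\subseteq\cP(d,r)$ be a nonempty closed set with no member subordinate to $E$. Then for some $D$ there is an invertible $\cM$-local state on $\CC^d\otimes\CC^D$ that violates a Bell inequality. For the violation, Alice needs only $E$ and two-outcome projective measurements.
\end{thm}

\begin{proof}
Let $\xi_y$ be a unit vector spanning the range of $E_y$, and define $W$, $n$ and $m_0$ as in Section \ref{sec:zeros}.

\emph{Step 1: the constants.} By compactness there is $c\in(0,\frac14]$ such that every $M\in\cM$ has an effect at trace-norm distance at least $c$ from the closed set $\bigcup_y\RR_+E_y$. This effect has trace at least $c$, and its normalization is at $\Delta$-distance at least $c/(2d)$ from every $\xi_y\xi_y^*$. Choose an integer $\ell\ge\max(n^2,16d)$ so large that $\gamma=1/(2\sqrt\ell)$ satisfies \eqref{eq:gamma} and $\gamma\le c/(2d)$.

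Take $a_1,\dots,a_{m_0}$ from Lemma \ref{lem:quadrature}, the set $S$ from \eqref{eq:S}, and $\tau$, $w_0$ and the $N^y$ from Proposition \ref{prop:tau}. Put $w=cw_0$. Choose $0<\eta<\frac12$ so small that $\kappa=\eta d\|\tau\|$ satisfies
\begin{equation}\label{eq:kappa}
\kappa kn<w/2.
\end{equation}

\emph{Step 2: the remaining vectors.} Let $m=m_0+\ell$, let $z\perp\xi_1$ be a unit vector, and let $\zeta$ be a primitive $\ell$th root of unity. For $\beta\in[\gamma,2\gamma]$ put
\[
a_{m_0+i}=\sqrt{1-\beta^2}\,\xi_1+\beta\zeta^iz\qquad(1\le i\le\ell).
\]
These vectors are at distance $\beta$ from $\xi_1$ and at distance more than $\gamma$ from the other $\xi_y$, so their projections belong to $S$. All $m$ vectors are pairwise non-parallel, and their squared distances are at most $16\gamma^2=4/\ell\le\frac1{4d}$. Thus (H1) and (H2) hold for every such $\beta$.

For $\beta=\gamma$ we have $\sum_j\ip{\xi_1}{\Pi_j\xi_1}\le2\ell\gamma^2=\frac12$. For $\beta=2\gamma$ we have
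\[
\sum_{j>m_0}A_j=(\ell-1)\xi_1\xi_1^*+zz^*\le(\ell-1)I,
\]
and hence $\sum_j\Pi_j\ge I$. By continuity we can fix $\beta$ so that the least eigenvalue of $\sum_j\Pi_j$ is $1-\eta$. Then $L(X)\ge-\eta\Tr X$ for $X\ge0$. Since $L(I)\ge1$ and $\Tr\tau[v]\le d\|\tau\|\|v\|^2$, it follows that
\begin{equation}\label{eq:nodeficit}
L\big((\tau+\kappa I)[v]\big)\ge0\qquad(v\in W).
\end{equation}

Take $\tau'$ from Proposition \ref{prop:forcing}. Let Bob's space be $\CC^D=W\oplus\CC^2\oplus\CC^m$, with $f_1,\dots,f_m$ the standard basis of the last summand. Define $p$ by \eqref{eq:p}, and put
\[
\omega=(\tau+\kappa I)\oplus\tau'\oplus0.
\]

\emph{Step 3: $\omega$ belongs to $C_\cM(p)$.} Let $(v_bv_b^*)_b$ be a rank-one measurement on $\CC^D$, and let $v_b'$ and $v_b''$ be the components of $v_b$ in $W$ and in $\CC^2$. Put
\[
w_b^-=\max\{0,-L(\tau'[v_b''])\},\qquad w_b^+=c\,h(\omega[v_b]).
\]
We have $-L(\omega[v_b])\le w_b^-$ by \eqref{eq:nodeficit}, and $w_b^-\le w_b^+$ by Proposition \ref{prop:forcing}(3). Propositions \ref{prop:forcing}(2) and \ref{prop:tau}(2) give
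\[
\sum_bw_b^-\le\frac w2\sum_b\|v_b''\|^2=w\le c\sum_bh(\tau[v_b'])\le\sum_bw_b^+.
\]
So there are $w_b\in[w_b^-,w_b^+]$ with sum $w$. By Theorem \ref{thm:compression}, $\omega\in C_\cM(p)$.

\emph{Step 4: the Bell inequality.} Alice uses $E$ and the measurements $(A_j,\Pi_j)$. Bob uses $(vv^*,I-vv^*)$, where the unit vector $v\in\CC^2$ attains the minimum in Proposition \ref{prop:forcing}(2). He also uses the $k$ measurements
\[
B_0^y=N_0^y,\qquad B_j^y=N_j^y+e_je_j^*+f_jf_j^*\quad(1\le j\le m),
\]
where we set $N_j^y=0$ for $j>m_0$ and $e_j=0$ for $j>2$. Define
\[
\cB=\Big(\sum_j\Pi_j-I\Big)\otimes vv^*+\sum_{y=1}^k\Big(E_y\otimes B_0^y+\sum_{j=1}^mA_j\otimes B_j^y\Big).
\]
Evaluate this expression on a deterministic assignment of outcomes. Only the first term can be negative. If it is, then it equals $-1$ and Alice obtains $A_j$ for every $j$. Let $y$ be her outcome for $E$. The $y$th summand then equals $1$, whatever Bob obtains for $B^y$. Hence $\Tr\cB\rho\ge0$ is a Bell inequality.

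On the other hand, $\Tr\cB(I-p)=0$, because $v\perp f_j$, $\ip{f_j}{B_i^yf_j}=\delta_{ij}$ and $A_j\Pi_j=0$. The sum over $y$ has trace zero against $\tau$ and $\tau'$, by part (1) of Propositions \ref{prop:tau} and \ref{prop:forcing}. Its trace against the identity of $\CC^d\otimes W$ is at most $kn$, since $\Tr E_y\le1$. By \eqref{eq:kappa},
\[
\Tr\cB\omega\le-w/2+\kappa kn<0.
\]
Proposition \ref{prop:return} now gives the required state.
\end{proof}

\begin{thm}\label{thm:characterization}
Let $d\ge2$ and let $\cM\subseteq\cP(d,r)$ be nonempty and closed. The following are equivalent.
\begin{enumerate}
\item For every $D$, every $\cM$-local state on $\CC^d\otimes\CC^D$ is local.
\item Every extremal rank-one measurement on $\CC^d$ is obtained from a member of $\cM$ by merging outcomes.
\item $\cM$ simulates every measurement on $\CC^d$.
\end{enumerate}
\end{thm}

\begin{proof}
If (2) fails for $E$, then no member of $\cM$ is subordinate to $E$, by Lemma \ref{lem:extremal}. Theorem \ref{thm:main} then shows that (1) fails. Lemma \ref{lem:extremal} also shows that (2) implies (3). Finally, (3) implies (1), since Alice can apply the classical processing to her responses in a local model.
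\end{proof}

\begin{rem}
The assumption that $\cM$ is closed costs nothing. The local correlations of any finite Bell scenario form a closed set, so $\cM$ and its closure have the same local states.
\end{rem}

\section{Applications to the number of outcomes}\label{sec:applications}

By Lemma \ref{lem:extremal}, a state that is $\cP(d,d^2)$-local is local. Below this bound every additional outcome reveals new nonlocal states.

\begin{cor}\label{cor:outcomes}
Let $d\ge2$ and $3\le k\le d^2$. For some $D$ there is a state on $\CC^d\otimes\CC^D$ that is $\cP(d,k-1)$-local but not $\cP(d,k)$-local.
\end{cor}

\begin{proof}
Suppose first that $k\ge d$. Extend the projections onto an orthonormal basis to $k$ linearly independent rank-one projections, and conjugate them by the inverse square root of their sum. This gives an extremal rank-one measurement $E$ with $k$ outcomes. By Lemma \ref{lem:extremal}, no member of $\cP(d,k-1)$ is subordinate to $E$, so Theorem \ref{thm:main} applies.

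If $k<d$, use the state just constructed in dimension $k$ and embed $\CC^k$ in $\CC^d$. Measurements can be compressed to $\CC^k$, or extended from it, without changing their number of outcomes.
\end{proof}

\begin{cor}
Let $E$ be any extremal rank-one measurement on $\CC^d$ that is not projective, such as the trine or the tetrahedral measurement on a qubit. Some state is local for all projective measurements of Alice and all measurements of Bob, and becomes nonlocal when Alice may also use $E$. Moreover, for each $d\ge2$ some nonlocal state remains local for Alice's projective measurements after she adjoins any uncorrelated ancilla of dimension less than $d$.
\end{cor}

\begin{proof}
A rank-one measurement with $d$ outcomes is projective, so $E$ has more than $d$ outcomes. Apply Theorem \ref{thm:main} with $\cM=\cP(d,d)$. For the second claim, a projective measurement on the enlarged system induces a measurement on $\CC^d$ with at most $d(d-1)$ nonzero effects. Apply Corollary \ref{cor:outcomes} with $k=d^2$.
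\end{proof}

In these Bell tests Bob uses many outcomes, whereas the question in \cite{NG} asks for a violation with three-outcome measurements. For $k=d$, a simpler compression bounds the number of outcomes on both sides. The case $k=3$ answers the question with a state of two qutrits.

\begin{prop}
For every $k\ge3$ there is a $\cP(k,k-1)$-local state on $\CC^k\otimes\CC^k$ that violates a Bell inequality with projective measurements, one of which has $k$ outcomes while all the others have two.
\end{prop}

\begin{proof}
On Alice's side let $e_1,\dots,e_k$ be the standard basis, let $\chi=k^{-1/2}\sum_je_j$, and let $Q_j$ be the projection onto $\{\chi,e_j\}^\perp$. On Bob's side choose linearly independent unit vectors $a_1,\dots,a_k$ so close to a unit vector $\phi$ that $\sum_j\Delta(a_j,\phi)^2<1$. Let $g_1,\dots,g_k$ be the dual basis, and define $A_j$ and $\Pi_j$ as before. Put
\[
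\sigma=\sum_jQ_j\otimes g_jg_j^*,\qquad
\cB=\chi\chi^*\otimes\Big(\sum_j\Pi_j-I\Big)+\sum_je_je_j^*\otimes A_j.
\]
On a deterministic assignment, the last sum equals $1$ whenever the first term of $\cB$ is negative. So $\Tr\cB\rho\ge0$ is a Bell inequality; it is the inequality of \cite{YO}. Also $\Tr\cB\sigma=0$.

Write $\phi=u_1+u_2$ with $u_j\perp a_j$, and let $\psi=e_1\otimes u_1+e_2\otimes u_2$. Then
\[
\ip{\psi}{\cB\psi}=\frac1k\Big(\sum_j\Delta(a_j,\phi)^2-1\Big)<0.
\]
Fix $\epsilon>0$ such that $\omega=\psi\psi^*+\epsilon I$ satisfies $\Tr\cB\omega<0$. It remains to show that $\omega+t\sigma$ is $\cP(k,k-1)$-local for large $t$.

If an effect satisfies $\Tr M_xQ_j=0$, its compression to $\chi^\perp$ is a multiple of $e_j'e_j'^*$, where $e_j'=e_j-k^{-1/2}\chi$. Now $k-1$ positive operators of rank at most one that sum to the identity of $\chi^\perp$ must be mutually orthogonal rank-one projections, and no two of the $e_j'$ are orthogonal. By compactness there is therefore $c>0$ such that each $M\in\cP(k,k-1)$ has an outcome $x_0$ with $\Tr M_{x_0}Q_j\ge c$ for all $j$.

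Let $\Tr_1$ denote the trace over Alice's system. As $Y$ ranges over her states, $\Tr_1\omega(Y\otimes I)$ ranges over a compact set of positive definite operators. This set lies in the convex hull of finitely many positive operators $Z_i$. Hence
\[
\Tr_1\omega(M_x\otimes I)=\sum_i\theta_{xi}Z_i,\qquad\theta_{xi}\ge0,\quad\sum_i\theta_{xi}=\Tr M_x.
\]
For large $t$ the operator $Z=tc\sum_jg_jg_j^*+\Tr_1\omega-k\sum_iZ_i$ is positive. Bob's conditional operator for $\omega+t\sigma$ and the outcome $x$ equals
\[
\delta_{xx_0}Z+\sum_i\Big(\theta_{xi}+\delta_{xx_0}\Big(k-\sum_{x'}\theta_{x'i}\Big)\Big)Z_i+t\sum_j\big(\Tr M_xQ_j-c\,\delta_{xx_0}\big)g_jg_j^*.
\]
The coefficients are nonnegative. Their sums over $x$ are $1$, $k$ and $t(1-c)$, independently of $M$. After normalization they are Alice's responses in a local model in which Bob measures one of the fixed states proportional to $Z$, $Z_i$ or $g_jg_j^*$.
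\end{proof}

\begin{rem}
In Theorem \ref{thm:main} the dimension $D$ depends on $\cM$ and $E$, and we give no lower bound on the size of the violation. The results do not determine which sets $\cM$ suffice when $D$ is fixed in advance, for example for two qubits.
\end{rem}

\end{document}
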